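\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ex}{\mathrm e}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Critical Regularity for Groups of Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $r\ge 1$ we construct a finitely generated group of germs of
$C^r$-diffeomorphisms of the line that has no faithful representation by
$C^s$-germs for any $s>r$. For $r>1$ we also construct one that is realized in
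every regularity below $r$, but not in regularity $r$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
For real $r\ge1$, let $\D^r$ be the group of germs at $0$ of increasing
$C^r$-diffeomorphisms of $\R$ that fix $0$. Its finitely generated subgroups are
the holonomy groups of compact leaves of transversely oriented $C^r$-foliations of
codimension one. Smoothness restricts the algebraic structure of such groups. By
Thurston~\cite{Th}, every nontrivial finitely generated subgroup of $\D^1$ maps
onto $\Z$, and Kopell's lemma~\cite{Ko} gives further restrictions in class $C^2$.
Does \emph{every} increase in regularity exclude further finitely generated groups?
This is the problem of sharp regularity in the setting of germs; for the interval
and the circle, see Question~13 in Navas's list~\cite{N3}. We show that the answer
is yes.

\begin{maintheorem}\label{A}
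For every real $r\ge 1$ there is a finitely generated subgroup of $\D^r$ that does
not embed into $\D^s$ for any $s>r$.
\end{maintheorem}

\begin{maintheorem}\label{B}
For every real $r>1$ there is a finitely generated subgroup of
$\bigcap_{1\le t<r}\D^t$ that does not embed into $\D^r$.
\end{maintheorem}

\noindent
An embedding is here any injective group homomorphism; it is not required to come
from a change of variable. Both theorems hold for one-sided germs as well.

The corresponding results for diffeomorphisms of the interval and the circle are
due to Kim and Koberda~\cite{KK}. Mann and Wolff~\cite{MW} found a second approach,
in which a map of limited smoothness is adjoined to a rigid group and then
recovered from the relations that it satisfies. Escayola and
Nyberg-Brodda~\cite{EN} have obtained groups of prescribed critical regularity in
every dimension. These results concern actions on manifolds, and two difficulties
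arise in passing to germs. First, an element of the commutator subgroup of $\D^1$
is $C^1$-close to the identity near $0$, so one cannot simply repeat affine copies
of a given action on intervals that shrink to $0$. Second, each relation between
germs holds on its own neighborhood of $0$, so a representation by germs need not
come from an action; see Mann~\cite{Ma}. On a given interval we can count on only
finitely many relations.

We keep the strategy of \cite{MW} of enlarging a rigid group, and as in
\cite{BMNR,MW} rigidity comes from Baumslag--Solitar relations. But we do not
recover the adjoined germ $f$. Our rigid group contains elements whose
displacements decay at prescribed rates in every nondegenerate representation
(Section~\ref{rigid}). Finitely many commutation relations then force $f$ to agree
with one such element at a point, and to fix the next few images of this point
under another (Section~\ref{central}). Rolle's theorem bounds the smoothness of $f$
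by the ratio of the two rates. In Section~\ref{constr} we build a single $f$ that
does this for countably many pairs of rates, and Section~\ref{proofs} derives the
two theorems for $r>1$. The case $r=1$ is in Section~\ref{one}.

We depend on the generalized Denjoy theorem of Deroin, Kleptsyn, and
Navas~\cite{DKN} and, for $r=1$, on a theorem of Bonatti and Farinelli~\cite{BF}.
Section~\ref{central} adapts to germs the nesting argument of Navas~\cite{N1} and
of Kim, Koberda, and Rivas~\cite{KKR}.

Foliations of class $C^r$ that are not homeomorphic to smoother ones were
constructed in \cite{Ts,CC,KK}. Our proof yields an obstruction that lies in the
fundamental group of a single leaf. In the next statement foliations are
transversely oriented and of codimension one, on manifolds that need not be
compact.

\begin{maincor}\label{C}
Let $1\le r<s$. There are a closed connected $4$-manifold $L$ and an element
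$\omega\in\pi_1(L)$ such that $\omega$ has nontrivial holonomy in some
$C^r$-foliation having $L$ as a leaf, but trivial holonomy in every $C^s$-foliation
having $L$ as a leaf.
\end{maincor}

\subsection*{Notations and conventions}
If $r=n+\theta$ with $n$ an integer and $0<\theta<1$, then $C^r$ means $C^n$ with
locally $\theta$-H\"older $n$th derivative. We let $\G^r$ be the group of germs at
$0$ of $C^r$-diffeomorphisms $[0,\varepsilon)\to[0,\varepsilon')$. It is
torsion-free. We use the same letter for a germ and a representative. Assertions
about germs, including $O$- and $o$-estimates, refer to all sufficiently small
$x>0$. Thus $g$ is \emph{fixed point free} if $g(x)\ne x$ for these $x$, and a
\emph{contraction} if $g(x)<x$ for these $x$. A \emph{chart} is a decreasing
homeomorphism $(0,\varepsilon)\to(y,+\infty)$ with $\varepsilon,y>0$.

An element of a group $\Gamma$ is \emph{$C^s$-invisible} if it lies in the kernel
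of every homomorphism $\Gamma\to\G^s$. Restriction to the two sides of $0$ embeds
$\D^s$ into $\G^s\times\G^s$, so such an element also lies in the kernel of every
homomorphism $\Gamma\to\D^s$.

We set $[g,h]:=ghg^{-1}h^{-1}$, and $G^{(n)}$ is the $n$th derived subgroup of $G$.
The support of a homeomorphism, or of a group of homeomorphisms, is the open set of
points that it moves. The length of an interval $I$ is $|I|$. The primes are
$p_1=2,\ p_2=3,\dots$. Throughout, $\alpha$ is a real number with $0<\alpha<1$, and
$\kappa$ and the integers $d,k,N\ge 3$ satisfy
\[
\kappa=\frac1{1+\alpha},\qquad (d-1)\alpha>1,\qquad
\alpha(1+\alpha)^{k-1}\ge1,\qquad 1-\frac1N>\kappa .
\]

\section{Preliminaries}\label{prel}

\subsection*{Three elementary lemmas}
These are standard; the second is a H\"older version of Glaeser's
inequality~\cite{Gl}.

\begin{lemma}\label{rolle}
Let $s>1$ and $f\in\G^s$. There are $C,\varepsilon>0$ such that
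$|f-\id|\le C|I|^s$ on every interval $I\subseteq[0,\varepsilon]$ that contains
$\lceil s\rceil$ distinct fixed points of $f$.
\end{lemma}

\begin{proof}
Put $m:=\lceil s\rceil$ and $\phi:=f-\id$. By Rolle's theorem each of
$\phi,\phi',\dots,\phi^{(m-1)}$ has a zero in $I$. Now $\phi^{(m-1)}$ is H\"older
with exponent $s-m+1\in(0,1]$, so it is bounded on $I$ by $C|I|^{s-m+1}$. Integrate
$m-1$ times.
\end{proof}

\begin{lemma}\label{glaeser}
If $v\in\G^{1+\alpha}$ is fixed point free and $v'(0)=1$, then
\[ v'(x)-1\ =\ O\big(|v(x)-x|^{1-\kappa}\big). \]
\end{lemma}

\begin{proof}
The function $\phi:=|v-\id|$, extended by $0$ to the negative axis, is of class
$C^{1+\alpha}$ near $0$. So there is $C$ with
$0\le\phi(x+h)\le\phi(x)+h\phi'(x)+C|h|^{1+\alpha}$ for small $x$ and $h$. Take
$h=\pm\phi(x)^{\kappa}$.
\end{proof}

\begin{lemma}\label{nonsolv}
The germs at $0$ of $x+x^2$ and $x+x^3$ generate a nonsolvable group.
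\end{lemma}

\begin{proof}
Say that $x+Ax^{m+1}+\cdots$ with $A\neq0$, $m\ge1$ has contact $m$. If $g$, $h$
have contacts $m\ne n$, then $[g,h]$ has contact $m+n$ and $[g,[g,h]]$ has contact
$2m+n$. By induction every derived subgroup has two elements with different
contacts.
\end{proof}

\subsection*{Two results on group actions}
The first is the generalized Denjoy theorem of \cite{DKN}; see also
\cite[Theorem~4.1.30]{N2}.

\begin{theorem}[Deroin--Kleptsyn--Navas]\label{dkn}
If $n\ge2$ and $n\alpha>1$, then every free action of $\Z^n$ by
orientation-preserving $C^{1+\alpha}$-diffeomorphisms of the circle is minimal.
\end{theorem}

\noindent
Increasing homeomorphisms $g$, $h$ of an open interval are \emph{crossed} if $h$
maps an endpoint of some component of $\supp g$ into that component. The following
is \cite[Proposition~2.2.45]{N2}; see also \cite[Section~2]{KKR}.

\begin{prop}\label{radon}
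A finitely generated group of increasing homeomorphisms of an open interval that
has no crossed elements preserves a nonzero Radon measure.
\end{prop}

\section{Rigidity of Affine Germs}\label{rigid}

\noindent
In this section we show that germs satisfying the relations of enough dilations
and a translation are dilations and a translation in a suitable chart. Such a
chart is only asserted to be continuous, so we also need to estimate displacements
in the original coordinate.

\begin{lemma}\label{contract}
Let $a,v\in\G^1$ with $v\ne1$ and $av^pa^{-1}=v^q$, where $q>p\ge1$ are integers.
Then $v'(0)=1$ and $a$ is a contraction.
\end{lemma}

\begin{proof}
From $v'(0)^p=v'(0)^q$ we get $v'(0)=1$. Hence $\delta(x):=|v(x)-x|/x$ tends to $0$,
and $|v^n(x)-x|=(n+o(1))|v(x)-x|$ for each fixed $n\ge1$. Applying the mean value
theorem to the left side of $a(v^p(x))-a(x)=v^q(a(x))-a(x)$ and using
$a(x)=(a'(0)+o(1))x$ gives
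\[ \delta(a(x))\ =\ \big(p/q+o(1)\big)\,\delta(x). \]
Take $\theta<1$ and $\varepsilon>0$ such that $\delta\circ a\le\theta\delta$ and
$\delta\le1$ on $(0,\varepsilon]$. Suppose $a(x_0)\ge x_0$ with
$0<x_0\le\varepsilon$. Then $a^{-1}$ maps $(0,x_0]$ into itself, so
$\delta\le\theta^n\,\delta\circ a^{-n}\le\theta^n$ on $(0,x_0]$ for all $n$. This
contradicts $v\ne1$.
\end{proof}

\begin{prop}\label{affine}
Let $a_1,\dots,a_d\in\G^{1+\alpha}$ commute, let $m\ge1$ be an integer, and let
$v\in\G^{1+\alpha}$ satisfy $v\ne1$ and $a_iva_i^{-1}=v^{p_i^m}$ for $i=1,\dots,d$.
Then:
\begin{enumerate}
\item[(i)] there is a chart $\zeta$ with $\zeta\circ a_i=p_i\zeta$ for
$i=1,\dots,d$;
\item[(ii)] for any such chart there is a real $\tau\ne0$ with
$\zeta^m\circ v=\zeta^m+\tau$, where $\zeta^m(x):=\zeta(x)^m$. In particular, $v$
is fixed point free.
\end{enumerate}
\end{prop}

\begin{proof}
For $\nu\in\Z^d$ put $a^\nu:=a_1^{\nu_1}\cdots a_d^{\nu_d}$ and
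$p^\nu:=p_1^{\nu_1}\cdots p_d^{\nu_d}$. If $p^\nu=Q/P$ in lowest terms, then
$a^\nu v^{P^m}a^{-\nu}=v^{Q^m}$. So by Lemma~\ref{contract}, $a^\nu$ is a
contraction whenever $p^\nu>1$.

In particular $a_1$ is a contraction. Extending from a fundamental domain, we
obtain a chart that is a $C^{1+\alpha}$-diffeomorphism and turns $a_1$ into
$y\mapsto y+1$. In this chart $a_i$ commutes with the unit translation near
$+\infty$, so agrees there with a unique lift $A_i\colon\R\to\R$ of a
$C^{1+\alpha}$-diffeomorphism of $\R/\Z$. By periodicity the $A_i$ commute, and
$A^\nu(y)>y$ for all $y\in\R$ whenever $p^\nu>1$. Since $p^\nu\ne1$ for $\nu\ne0$,
the maps $A_2,\dots,A_d$ induce a free action of $\Z^{d-1}$ on $\R/\Z$. It is minimal
by Theorem~\ref{dkn}. This action of an abelian group has an invariant probability
measure, which by minimality has full support and no atoms. Its distribution
function is an increasing homeomorphism of $\R$ that conjugates each $A_i$ to a
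translation $y\mapsto y+t_i$, with $t_1=1$. We have $\sum\nu_it_i>0$ whenever
$\sum\nu_i\log p_i>0$, hence $t_i=\log_2p_i$. Composing with $y\mapsto2^y$
gives~(i).

Let $\zeta$ be as in (i), and use $y=\zeta^m$ as coordinate, so $a_i(y)=q_iy$ with
$q_i:=p_i^m$. The $q_i$ generate a dense subgroup of $\R^{>0}$. As $v$ and $v^{q_i}$
have the same fixed points, the fixed point set of $v$ agrees near $+\infty$ with a
closed subset of $\R^{>0}$ that is invariant under this subgroup. Since $v\neq1$,
that subset is empty. Replacing $v$ by $v^{-1}$ if necessary, take $y_0>0$ such that
\[ v(y)>y,\qquad q_iv(y)=v^{q_i}(q_iy)\qquad(y\ge y_0,\ i=1,\dots,d). \]
For $y\ge y_0$ let $n(y)$ be the integer $n\ge0$ with
$v^n(y_0)\le y<v^{n+1}(y_0)$. From $q_iv^n(y_0)=v^{q_in}(q_iy_0)$ we see that
$n(q_iy)-q_in(y)$ is bounded. Hence
\[ T(y)\ :=\ \lim_{j\to\infty}q_1^{-j}\,n(q_1^jy) \]
exists for all $y>0$, is nondecreasing, and satisfies $T(q_iy)=q_iT(y)$ for all $i$.
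By density $T(y)=Cy$ for a constant $C$. For $y\ge y_0$ we have
$q_1^jv(y)=v^{q_1^j}(q_1^jy)$, and thus $T(v(y))=T(y)+1$. So $C\ne0$ and
$v(y)=y+1/C$.
\end{proof}

\subsection*{Displacements}
The error term in the next lemma matters for Theorem~\ref{B}. For Theorem~\ref{A}
an error $o(\xi(x))$ would be enough.

\begin{lemma}\label{displ}
Let $b,c\in\G^{1+\alpha}$ be such that $bcb^{-1}=c^2$, $b'(0)=1$, and $c$ is fixed
point free. Let $\xi$ be a chart with $\xi\circ b=\xi+\log2$. Then
\[ \log|c(x)-x|\ =\ -\xi(x)+O\big(\xi(x)^\kappa\big). \]
\end{lemma}

\begin{proof}
Note that $b$ is a contraction and $c'(0)=1$. Put $\Delta:=|c-\id|$. The relation
$bc=c^2b$ and the mean value theorem give
\[ b'(x_1)\,\Delta(x)\ =\ \big(1+c'(x_2)\big)\,\Delta(b(x)) \]
with $|x_1-x|\le\Delta(x)$ and $|x_2-b(x)|\le\Delta(b(x))$. Hence
$\Delta(b(x))/\Delta(x)\to1/2$. Lemma~\ref{glaeser}, the H\"older continuity of
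$b'$ and $c'$, and $1-\kappa<\alpha$ improve this to
\begin{equation}\label{step}
\log\frac{\Delta(b(x))}{\Delta(x)}\ =\
-\log2+O\big((x-b(x))^{1-\kappa}+\Delta(x)^{1-\kappa}\big).
\end{equation}
Fix a small $\varepsilon>0$. Every $x\in(0,\varepsilon]$ has the form $b^n(y)$ with
$y\in[b(\varepsilon),\varepsilon]$ and $n\log2=\xi(x)+O(1)$. The quantities
\[ \log\Delta(y),\qquad \sum_{j\ge0}\big(b^j(y)-b^{j+1}(y)\big),\qquad
\sum_{j\ge0}\Delta(b^j(y)) \]
are bounded independently of $y$. Add up \eqref{step} at the points
$y,b(y),\dots,b^{n-1}(y)$. By H\"older's inequality the errors sum to
$O(n^\kappa)$.
\end{proof}

\section{Centralizers and Common Fixed Points}\label{central}

\noindent
Here we show how to get fixed points from commutation relations. The method is
that of \cite[Section~2.4]{N1} and \cite[Section~3]{KKR}. To apply it to finitely
many germs at once we use their pointwise minimum.

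\begin{lemma}\label{nest}
Let $\psi$ be an increasing homeomorphism of $\R^{>0}$ with $\psi(x)<x$ for all $x$.
Let $F$ be a finitely generated group of increasing homeomorphisms of $\R^{>0}$ that
commute with $\psi$ and whose germs lie in $\G^1$ and have derivative $1$ at $0$.
Let $J$ be a component of $\supp F$. Then there are a set $Z$, closed in $J$, and an
element $g\in F$ such that $[F,F]$ fixes $Z$ pointwise, and every component $I$ of
$J\setminus Z$ has compact closure in $J$ and satisfies $g(I)\cap I=\emptyset$.
\end{lemma}

\begin{proof}
Suppose $g_1,g_2\in F$ are crossed, say $x<g_2(x)<y$ for a component $(x,y)$ of
$\supp g_1$; the case of the other endpoint is symmetric. Inverting $g_1$ if
necessary we arrange $g_1<\id$ on $(x,y)$. Take $K:=[x,x_1]$ with $g_2(x)<x_1<y$.
For some $n$ the maps $g_1^n$ and $g_2g_1^n$ send $K$ onto disjoint subintervals of
$K$. They then do the same to $\psi^j(K)$, for all $j$. So for all large $j$ one of
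them has derivative $\le1/2$ somewhere in $\psi^j(K)$. This is impossible, since
these intervals tend to $0$.

Thus Proposition~\ref{radon} gives a nonzero $F$-invariant Radon measure $\mu$ on
$J$. Let $Z$ be its closed support. For $g\in F$ let $T(g)$ be $\mu[x,g(x))$ if
$g(x)\ge x$, and $-\mu[g(x),x)$ otherwise. This does not depend on $x\in J$, and
$T\colon F\to\R$ is a homomorphism. If $g$ moves a point $x\in Z$, then the interval
between $g^{-1}(x)$ and $g(x)$ has positive measure, so $T(g)\ne0$. Hence $[F,F]$
fixes $Z$ pointwise. As $Z\subseteq\supp F$, there is $g\in F$ with $T(g)\ne0$. This
$g$ preserves $Z$ and has no fixed point in $J$. Therefore $Z$ accumulates at both
ends of $J$, and $g$ permutes the components of $J\setminus Z$ without preserving
any.
\end{proof}

\begin{prop}\label{fixed}
Let $S\subseteq\G^{1+\alpha}$ be finite and nonempty, and let $G$ be a subgroup of
$\G^{1+\alpha}$ that centralizes $S$, with $G^{(k+1)}\ne1$. Then the elements of $S$
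have common fixed points $x>0$ arbitrarily close to $0$.
\end{prop}

\begin{proof}
Suppose not. We may assume $S=S^{-1}$. Then $\psi(x):=\min_{\sigma\in S}\sigma(x)$
defines a germ of an increasing homeomorphism that commutes with $G$, and
$\psi(x)<x$. Represent it by a homeomorphism $\psi<\id$ of $\R^{>0}$. Each $g\in G$
has a unique representative that is a homeomorphism of $\R^{>0}$ commuting with
$\psi$, namely $x\mapsto\psi^{-n}g\psi^n(x)$ with $n$ large depending on $x$. In
this way $G$ acts on $\R^{>0}$.

Take $w\ne1$ in $G^{(k+1)}$. Starting with $F_k:=\langle w\rangle$, choose by
downward recursion finitely generated groups $F_i\subseteq G^{(i+1)}$ with
$F_{i+1}\subseteq[F_i,F_i]$ for $0\le i<k$. Their elements have derivative $1$ at
$0$. Take $y$ with $w(y)\ne y$, and let $J_i$ be the component of $\supp F_i$
containing $y$. By Lemma~\ref{nest}, $J_1$ has compact closure in $\R^{>0}$, and
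there are $g_i\in F_i$ with
\[ g_i(J_i)=J_i,\qquad g_i(J_{i+1})\cap J_{i+1}=\emptyset\qquad(1\le i<k). \]
The point $x_0:=\sup J_1$ is fixed by $F_1$. Replacing $y$ by $\psi^n(y)$ for large
$n$, we make $x_0$ so small that on $[0,x_0]$ the following hold: $\psi$ is the
minimum of $S$, the elements of $S$ and of a finite symmetric generating set of
$F_1$ are $C^{1+\alpha}$ with positive derivative, and the former commute with the
latter. The last two properties then extend to all elements of $F_1$.

For $n\ge1$ choose $\sigma_n\in S$ with $\sigma_n(\psi^{n-1}(x_0))=\psi^n(x_0)$, and
put $h_n:=\sigma_n\cdots\sigma_1$, $h_0:=\id$. Then $h_n$ maps $[0,x_0]$ onto
$[0,\psi^n(x_0)]$ and commutes there with $F_1$. So $h_n(J_1)$ is the component of
$\supp F_1$ with right endpoint $\psi^n(x_0)$. These components are disjoint, hence
$\sum_n|h_n(J_1)|<\infty$.

Let $1\le i<k$. As $g_i$ preserves $h_n(J_i)$, its derivative takes the value $1$ in
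this interval. Thus $|g_i-\id|\le C|h_n(J_i)|^{1+\alpha}$ on it, with $C$
independent of $n$. Since $g_i$ moves $h_n(J_{i+1})$ off itself, we obtain
\[ |h_n(J_{i+1})|\ \le\ C\,|h_n(J_i)|^{1+\alpha}. \]
In view of $\alpha(1+\alpha)^{k-1}\ge1$ this yields
$\sum_n|h_n(J_k)|^\alpha<\infty$. The functions $\log\sigma'$ with $\sigma\in S$ are
$\alpha$-H\"older, so by the chain rule there is $\theta>0$ such that
$h_n'(x_1)\ge\theta h_n'(x_2)$ for all $n$ and all $x_1,x_2\in J_k$.

We finish as in Kopell's lemma. For $m\ge1$ and $x\in J_k$, differentiating
$h_nw^m=w^mh_n$ gives
\[ (w^m)'(x)\ =\ (w^m)'(h_n(x))\,\frac{h_n'(x)}{h_n'(w^m(x))}. \]
Letting $n\to\infty$ we get $(w^m)'\ge\theta$ on $J_k$. Hence
$|w^{m+1}(y)-w^m(y)|\ge\theta|w(y)-y|$ for all $m$. But the sequence $(w^m(y))$ is
monotone and bounded, a contradiction.
\end{proof}

\section{Constructing the Groups}\label{constr}

\noindent
\emph{In this section and the next, $r>1$ is fixed and $1+\alpha<r$.} We describe
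germs at $x=0$ as germs at $+\infty$ in the coordinate $z=x^{-2N}$.

\subsection*{The smooth generators}
With $i=1,\dots,d$, set
\begin{gather*}
a_0(z):=rz,\qquad a_i(z):=p_i^Nz,\qquad u(z):=(z^{1/N}+1)^N,\\
b_i(z):=z+\log p_i,\qquad c(z):=\log(\ex^z+1),
\end{gather*}
and $b:=b_1$. In the coordinate $x$ the germs $a_0,\dots,a_d$ are linear, and $u$,
$b_i$, $c$ become
\[ x(1+x^2)^{-1/2},\quad x(1+x^{2N}\log p_i)^{-1/(2N)},\quad
x\big(1+x^{2N}\log(1+\ex^{-x^{-2N}})\big)^{-1/(2N)} .\]
So all of them extend to odd $C^\infty$-diffeomorphisms near $0$. They satisfy
\begin{equation}\label{rel}
\begin{gathered}
a_0,\dots,a_d\ \text{ commute},\qquad b_1,\dots,b_d\ \text{ commute},\\
a_iua_i^{-1}=u^{p_i},\qquad a_iba_i^{-1}=b^{p_i^N},\qquad
b_icb_i^{-1}=c^{p_i}\qquad(i=1,\dots,d).
\end{gathered}
\end{equation}
Let $\Lambda:=\langle a_0,\dots,a_d,u\rangle$. Each $\gamma\in\Lambda$ has the form
$\gamma(z)=(Az^{1/N}+B)^N$ with $A>0$; we put $\lambda(\gamma):=A^N$. Then
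$\gamma'(z)\to\lambda(\gamma)$ as $z\to+\infty$, and the higher derivatives of
$\gamma$ are bounded. Set $c_\gamma:=\gamma^{-1}c\gamma$. With
$\eta(z):=\log(1+\ex^{-\gamma(z)})$ we have
\[ c_\gamma(z)-z\ =\ \eta(z)\int_0^1(\gamma^{-1})'\big(\gamma(z)+t\eta(z)\big)\,dt, \]
and so, as $z\to+\infty$,
\begin{equation}\label{size}
c_\gamma(z)-z\ \sim\ \ex^{-\gamma(z)}/\lambda(\gamma),\qquad
(c_\gamma-\id)^{(j)}(z)\ =\ O(\ex^{-\gamma(z)})\quad(j\ge1).
\end{equation}
The \emph{ratio} of a pair $(\gamma,\delta)\in\Lambda^2$ is
$\lambda(\delta)/\lambda(\gamma)$.

\subsection*{Bumps}
If $\phi$ is a $C^\infty$-diffeomorphism that is the identity outside a compact
subset of $\{z>1\}$, then $\|\phi\|_t$ denotes the $C^t$-norm on $[0,1]$ of
$\phi-\id$, where $\phi$ is expressed in the coordinate $x$. Put
$U_y:=(y-\frac14,y+\frac14)$.

\begin{lemma}\label{bump}
Let $(\gamma,\delta)\in\Lambda^2$ have ratio $R>1$. For all large $y$ there are a
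$C^\infty$-diffeomorphism $\phi_y$ with support in $U_y$ and a compact interval
$I_y\subseteq U_y$ with $y$ in its interior, such that:
\begin{enumerate}
\item[(i)] $\phi_y=c_\delta$ on $I_y$;
\item[(ii)] for each $j\ge1$ we have
$c_\gamma^j(I_y)\subseteq U_y\setminus\supp\phi_y$ once $y$ is large enough;
\item[(iii)] if $1\le t<R$, then $\|\phi_y\|_t\to0$ as $y\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $C^\infty$-function $\chi$ on $\R$ with $\chi=1$ on $[-\frac14,\frac14]$ and
$\chi=0$ outside $(-\frac12,\frac12)$. Put $\ell:=c_\gamma(y)-y$ and
\[ I_y:=[y-\ell/4,\,y+\ell/4],\qquad
\phi_y(z):=z+\chi\Big(\frac{z-y}{\ell}\Big)\big(c_\delta(z)-z\big). \]
Then (i) is clear. As $y\to+\infty$ we have $\ell\to0$ and $c_\gamma'\to1$, so for
fixed $j$ the endpoints of $c_\gamma^j(I_y)$ are $y+(j\pm\frac14+o(1))\ell$. This
gives (ii).

By \eqref{size}, the $j$th derivative of $\phi_y-\id$ is
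$O(\ex^{j\gamma(y)-\delta(y)})$ for each $j\ge0$. Interpolating between consecutive
integers, the $C^t$-norm of $\phi_y-\id$ in the coordinate $z$ is
$O(\ex^{t\gamma(y)-\delta(y)})$. For $t<R$ this decays exponentially in $y$. In
particular $\phi_y$ is a diffeomorphism for large $y$. Each derivative of
$z\mapsto z^{-1/(2N)}$ on $U_y$, and of its inverse on the image of $U_y$, is bounded
by a power of $y$. So passing to the coordinate $x$ multiplies our bound by at most
a power of $y$, and (iii) follows.
\end{proof}

\subsection*{Glueing}
Let a sequence $(\gamma_i,\delta_i)_{i\ge1}$ in $\Lambda^2$ be given, with ratios
$R_i>1$. Put
\[ T\ :=\ \{t\ge1:\ t<R_i\text{ for all }i\}. \]

\begin{prop}\label{glue}
There are germs $f$, $g$, $h$ whose odd extensions lie in $\D^t$ for all $t\in T$,
such that $G:=\langle g,h\rangle$ has the following properties:
\begin{enumerate}
\item[(i)] for all $i,j\ge1$, the group $b^iGb^{-i}$ centralizes
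$c_{\delta_i}^{-1}f$ and $c_{\gamma_i}^{-j}fc_{\gamma_i}^j$;
\item[(ii)] there is $w\in G^{(k+1)}$ such that $\omega:=\big[w,[c,u]\big]\ne1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $v:=[c,u]=c\,(c_{u^{-1}})^{-1}$. Since $z-u^{-1}(z)\to+\infty$, it follows from
\eqref{size} that $0<|v(z)-z|<\frac14$ for all large $z$, say for $z\ge z_0$, where
$z_0>1$.

Take $t_1\le t_2\le\cdots$ cofinal in $T$. We choose $y_1>z_0+1$ and
$y_{n+1}>y_n+n+1$ recursively. For $1\le i\le n$ let $\phi_{n,i}$ and $I_{n,i}$ be
given by Lemma~\ref{bump} for the pair $(\gamma_i,\delta_i)$ and the point
$b^i(y_n)=y_n+i\log2$. We take $y_n$ so large that these are defined and
$\sum_{i\le n}\|\phi_{n,i}\|_{t_n}\le2^{-n}$. The intervals $U_{b^i(y_n)}$ with
$1\le i\le n$ are pairwise disjoint. Let $f$ be $\phi_{n,i}$ on $U_{b^i(y_n)}$ and the
identity outside these intervals. In the coordinate $x$, the function $f-\id$ is the
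sum of a series of $C^\infty$-functions that vanish near $0$, and this series
converges in the $C^t$-norm for each $t\in T$. Hence the odd extension of $f$ lies in
$\D^t$ for $t\in T$.

Next take a compact interval $K_n\subseteq U_{y_n}$ with $y_n$ in its interior, so
short that
\[ b^i(K_n)\subseteq I_{n,i}\quad(1\le i\le n),\qquad v(K_n)\cap K_n=\emptyset. \]
Let $\chi_n$ be a $C^\infty$-function that vanishes outside $K_n$ and equals $1$ near
$y_n$. Set
\[ g_n(z):=z+\varepsilon_n\chi_n(z)(z-y_n)^2,\qquad
h_n(z):=z+\varepsilon_n^2\chi_n(z)(z-y_n)^3, \]
with $\varepsilon_n>0$ so small that these are diffeomorphisms and
$\|g_n\|_n,\|h_n\|_n\le2^{-n}$. Let $g$ and $h$ be $g_n$ and $h_n$ on $K_n$, and the
identity outside $\bigcup_nK_n$. Their odd extensions are of class $C^\infty$.

Fix $i,j\ge1$. By Lemma~\ref{bump}, for all large $n$ both $c_{\delta_i}^{-1}f$ and
$c_{\gamma_i}^{-j}fc_{\gamma_i}^j$ are the identity on $I_{n,i}$, hence on
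$b^i(K_n)$. The elements of $b^iGb^{-i}$ preserve each $b^i(K_n)$ and are the
identity outside these intervals. This gives (i).

The coordinate $\varepsilon_n(z-y_n)$ turns the germs of $g_n$, $h_n$ at $y_n$ into
the two germs of Lemma~\ref{nonsolv}. So there is a word $W$ in the $(k+1)$st derived
subgroup of the free group of rank $2$ with $W(g_n,h_n)\ne\id$ for all $n$. Put
$w:=W(g,h)$. The support of $vw^{-1}v^{-1}$ lies in $\bigcup_nv(K_n)$, which is
disjoint from $\bigcup_nK_n$. Thus $[w,v]$ agrees with $w$ on every $K_n$. This
gives (ii).
\end{proof}

\noindent
We call $\Gamma:=\langle a_0,\dots,a_d,u,b_1,\dots,b_d,c,f,g,h\rangle$ the group
\emph{associated} to the sequence $(\gamma_i,\delta_i)$. For each $t\in T$ it is a
subgroup of $\G^t$, and odd extension identifies it with a subgroup of $\D^t$.

\section{Bounding the Regularity}\label{proofs}

\noindent
We keep $\Gamma$, $G$, $w$, $\omega$ from the previous section.

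\begin{prop}\label{key}
Let $s\ge r$, and let $\gamma\mapsto\bar\gamma$ be a homomorphism $\Gamma\to\G^s$
with $\bar\omega\ne1$. Then there are a chart $\xi$ and reals $\rho>0$, $\tau\ne0$
such that
\begin{equation}\label{chart}
\xi\circ\bar a_0=\rho\,\xi,\qquad \xi\circ\bar a_j=p_j^N\xi\quad(1\le j\le d),\qquad
\xi\circ\bar u=(\xi^{1/N}+\tau)^N .
\end{equation}
Moreover, for each $i\ge1$ there is a constant $C$ such that
\begin{equation}\label{ineq}
\xi(\bar\delta_i(x))\ \ge\ s\,\xi(\bar\gamma_i(x))-C\,\xi(x)^\kappa
\end{equation}
for a sequence of points $x>0$ tending to $0$.
\end{prop}

\begin{proof}
From $\bar\omega\ne1$ we get $\bar w,\bar c,\bar u\ne1$. By \eqref{rel} and
Proposition~\ref{affine}, applied to $\bar b_1,\dots,\bar b_d$ and $\bar c$, the germ
$\bar b$ is a contraction and $\bar c$ is fixed point free. Now apply
Proposition~\ref{affine} to $\bar a_1,\dots,\bar a_d$, once with $v=\bar u$, $m=1$,
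and once with $v=\bar b$, $m=N$, using the same chart $\zeta$. Then $\xi:=\zeta^N$
satisfies the second and third identities in \eqref{chart}, and
$\xi\circ\bar b-\xi$ is constant. This constant is positive because $\bar b$ is a
contraction, and rescaling $\zeta$ makes it $\log2$. The continuous function
$(\xi\circ\bar a_0)/\xi$ is invariant under $\bar a_1$ and $\bar a_2$. As a function
of $\log\xi$ it thus has two incommensurable periods near $+\infty$, so is constant
there. This proves \eqref{chart}.

Lemma~\ref{contract} gives $\bar b'(0)=1$, so Lemma~\ref{displ} applies to $\bar b$,
$\bar c$, $\xi$. For $\gamma\in\Lambda$ the germ $\bar\gamma$ is bi-Lipschitz, and
$\xi\circ\bar\gamma=O(\xi)$ by \eqref{chart}. Hence
$\bar c_\gamma=\bar\gamma^{-1}\bar c\,\bar\gamma$ is fixed point free and
\begin{equation}\label{rate}
\log|\bar c_\gamma(x)-x|\ =\ -\xi(\bar\gamma(x))+O\big(\xi(x)^\kappa\big).
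\end{equation}
Fix $i$, and put $\gamma:=\gamma_i$, $\delta:=\delta_i$, $m:=\lceil s\rceil$. The set
\[ S\ :=\ \{\bar c_\delta^{-1}\bar f\}\cup
\{\bar c_\gamma^{-j}\bar f\,\bar c_\gamma^{\,j}:\ 1\le j\le m\} \]
is centralized by the image of $b^iGb^{-i}$, whose $(k+1)$st derived subgroup
contains $\bar b^i\bar w\bar b^{-i}\ne1$. Proposition~\ref{fixed} yields arbitrarily
small $x>0$ such that
\[ \bar f(x)=\bar c_\delta(x),\qquad
\bar f\big(\bar c_\gamma^{\,j}(x)\big)=\bar c_\gamma^{\,j}(x)\quad(1\le j\le m). \]
The points $x,\bar c_\gamma(x),\dots,\bar c_\gamma^{\,m}(x)$ are distinct and span an
interval of length $O(|\bar c_\gamma(x)-x|)$. So for these $x$, Lemma~\ref{rolle}
gives
\[ |\bar c_\delta(x)-x|\ =\ |\bar f(x)-x|\ =\ O\big(|\bar c_\gamma(x)-x|^s\big). \]
Taking logarithms and using \eqref{rate} we obtain \eqref{ineq}.
\end{proof}

\noindent
Put $\Lambda_0:=\langle a_1,\dots,a_d\rangle$. Then $\lambda(\Lambda_0)$ is dense in
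$\R^{>0}$, and \eqref{chart} gives $\xi\circ\bar\delta=\lambda(\delta)\xi$ for
$\delta\in\Lambda_0$.

\subsection*{Proof of Theorem~\ref{A} for $r>1$}
Let $(\gamma_i,\delta_i)$ enumerate the pairs $(1,\delta)$ with $\delta\in\Lambda_0$
and $\lambda(\delta)>r$. Then $T=[1,r]$, so the associated group $\Gamma$ is a
finitely generated subgroup of $\D^r$. Let $s>r$, and take $i$ with
$\lambda(\delta_i)<s$. If a homomorphism $\Gamma\to\G^s$ had $\bar\omega\ne1$, then
\eqref{ineq} would give
\[ \lambda(\delta_i)\,y\ \ge\ sy-Cy^\kappa \]
for arbitrarily large $y$, which is false. So $\omega\ne1$ is $C^s$-invisible. \qed

\subsection*{Proof of Theorem~\ref{B}}
Let $(\gamma_i,\delta_i)$ enumerate the pairs
\[ (1,a_0u),\qquad (1,a_0u^{-1}),\qquad
(a_0,\delta)\ \text{ with $\delta\in\Lambda_0$, $\lambda(\delta)>r^2$}. \]
The first two have ratio $r$, and the others have ratio $>r$. So $T=[1,r)$, and the
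associated group $\Gamma$ is a finitely generated subgroup of
$\bigcap_{1\le t<r}\D^t$. Suppose a homomorphism $\Gamma\to\G^r$ has
$\bar\omega\ne1$, and apply Proposition~\ref{key} with $s=r$. For the pairs
$(a_0,\delta)$, inequality \eqref{ineq} gives $\lambda(\delta)\ge r\rho$. Letting
$\lambda(\delta)$ tend to $r^2$ we get $\rho\le r$. For one of the first two pairs,
\eqref{ineq} says that
\[ \rho\,\big(y^{1/N}-|\tau|\big)^N\ \ge\ ry-Cy^\kappa \]
for arbitrarily large $y$. The left side is at most
$ry-(rN|\tau|+o(1))\,y^{1-1/N}$, which contradicts $1-1/N>\kappa$. So $\omega\ne1$ is
$C^r$-invisible. \qed

\subsection*{Proof of Corollary~\ref{C}}
By increasing $r$ we arrange $1<r<s$. Take $\Gamma$ and $i$ as in the proof of
Theorem~\ref{A} above. Let $\Gamma^*$ be the finitely presented group with the same
generators as $\Gamma$, subject to \eqref{rel} and to the relations saying that
$b^igb^{-i}$ and $b^ihb^{-i}$ commute with $c_{\delta_i}^{-1}f$ and with
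$c^{-j}fc^j$ for $1\le j\le\lceil s\rceil$. For this $i$, the proof of
Proposition~\ref{key} uses no other relations. Hence
$\omega^*:=\big[W(g,h),[c,u]\big]$ is $C^s$-invisible in $\Gamma^*$, while the natural
homomorphism $\Gamma^*\to\Gamma\subseteq\D^r$ sends it to $\omega\ne1$.

Take a closed connected smooth $4$-manifold $L$ with $\pi_1(L)\cong\Gamma^*$. By
Haefliger~\cite{Ha}, every homomorphism $\pi_1(L)\to\D^r$ is the holonomy of the leaf
$L\times\{0\}$ of a $C^r$-foliation of some neighborhood of $L\times\{0\}$ in
$L\times\R$. On the other hand, the holonomy of $L$ as a leaf of a $C^s$-foliation is
a homomorphism $\pi_1(L)\to\D^s$. So $L$ and $\omega^*$ are as required. \qed

\section{The Case $r=1$}\label{one}

\noindent
The number $d$ above tends to infinity as $r$ tends to $1$, so this case of
Theorem~\ref{A} needs another group. We use that Proposition~\ref{fixed} fails in
class $C^1$.

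\begin{theorem}[Bonatti--Farinelli \cite{BF}]\label{bf}
There is a $C^1$-diffeomorphism $\psi$ of $[0,+\infty)$ with $\psi(x)<x$ for all
$x>0$ whose centralizer in the group of $C^1$-diffeomorphisms of $[0,+\infty)$
contains a free group of rank $2$.
\end{theorem}

\begin{lemma}\label{insert}
There are a contraction $a\in\G^1$, a germ $v\in\G^1$ with $ava^{-1}=v^2$, and a free
group $E\subseteq\G^1$ of rank $2$ that centralizes $a$, such that:
\begin{enumerate}
\item[(i)] $E$ has common fixed points $x>0$ arbitrarily close to $0$;
\item[(ii)] the positive boundary points of $\supp v$ form a sequence tending to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be as in Theorem~\ref{bf}, centralized by a free group $F$ of rank $2$.
Passing to a subgroup of $[F,F]$ we arrange that the elements of $F$ have derivative
$1$ at $0$. By Lemma~\ref{nest}, $[F,F]$ has a common fixed point $y>0$. Take a free
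group $E\subseteq F^{(2)}$ of rank $2$. Its elements fix $y$ and have derivative $1$
there, and likewise at each $y_n:=\psi^n(y)$. Put $\ell_n:=y_{n-1}-y_n$ for $n\ge1$.
Both $\ell_{n+1}/\ell_n$ and $\psi'(y_n)$ tend to $\psi'(0)$, so
\[ \varepsilon_n\ :=\ \psi'(y_n)\,\ell_n/\ell_{n+1}-1\ \to\ 0 . \]
Cut $[0,y]$ at each $y_n$ with $n\ge1$, and insert there an interval $L_n$ of length
$\ell_n$. The result is again a compact interval with left endpoint $0$. Parametrize
each $L_n$ affinely by $[0,1]$. Fix a $C^\infty$-function $\theta$ on $[0,1]$ with
\[ \theta(0)=\theta(1)=0,\qquad\theta'(0)=\theta'(1)=1,\qquad
\theta=0\text{ on }[\tfrac13,\tfrac23], \]
and a $C^\infty$ vector field on $[0,1]$ that is nonzero exactly on
$(\frac13,\frac23)$.

Let $a$ act as $\psi$ outside the $L_n$, and for large $n$ let it map $L_n$ onto
$L_{n+1}$ by $\id+\varepsilon_n\theta$. The one-sided derivatives agree at the
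endpoints of $L_n$, and $a'(x)\to\psi'(0)$ as $x\to0$, so $a\in\G^1$. Extend the
elements of $E$ by the identity on each $L_n$. They remain of class $C^1$ and commute
with $a$. A nontrivial one moves points in every fundamental domain of $a$, so $E$
embeds into $\G^1$. Finally, let $v$ be the time $2^{-n}$ map of our vector field on
$L_n$, and the identity elsewhere. Then $v'(x)\to1$ as $x\to0$, and $ava^{-1}=v^2$.
Properties (i) and (ii) are clear.
\end{proof}

\subsection*{Finishing the proof of Theorem~\ref{A}}
Take $a$, $v$, $E$ as in Lemma~\ref{insert}. We add one more generator, to prevent a
representation by two-sided germs from placing $v$ and $E$ on different sides of $0$.

Let $\mathcal H$ be the group of germs at $+\infty$ of $C^1$-diffeomorphisms whose
derivative tends to $1$. The coordinate $y=\log(1/x)$ embeds $\G^1$ into
$\mathcal H$, and we regard $a$, $v$, $E$ as lying in $\mathcal H$ in this way. Then
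$a(y)-y$ is bounded. So there is $M$ such that every large $y$ is within distance $M$
of $\supp w$, for each $w\ne1$ in $E$. Let $(w_n)$ list each nontrivial element of $E$
infinitely often, and let $B$ be the boundary of $\supp v$. Take large $y_n\in B$ with
$y_{n+1}-y_n\to+\infty$. Interpolating a bounded sequence over these long intervals
gives $\sigma\in\mathcal H$ with $\sigma(y_n)\in\supp w_n$ for all large $n$. Put
\[ \Gamma\ :=\ \langle a,v,E,\sigma\rangle\ \subseteq\ \mathcal H. \]
The coordinate $1/y$ embeds $\mathcal H$ into $\G^1$, and odd extension embeds $\G^1$
into $\D^1$. Thus $\Gamma$ is isomorphic to a finitely generated subgroup of $\D^1$.

For $w\ne1$ in $E$ we have $[w,\sigma v\sigma^{-1}]\ne1$. Indeed, otherwise $w$ would
preserve the closed discrete set $\sigma(B)$ near $+\infty$. As $w$ is increasing and
has arbitrarily large fixed points, it would fix all large points of $\sigma(B)$,
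contrary to the choice of $\sigma$.

Now let $s>1$, choose $\alpha$ with $1+\alpha<s$, and take $w\ne1$ in $E^{(k+1)}$. Put
$\omega:=[w,\sigma v\sigma^{-1}]$. Suppose a homomorphism $\gamma\mapsto\bar\gamma$
from $\Gamma$ to $\G^s$ has $\bar\omega\ne1$. Then $\bar v\ne1$, so $\bar a$ is a
contraction by Lemma~\ref{contract}. Also $\bar w\ne1$, so Proposition~\ref{fixed},
applied to $S=\{\bar a\}$ and the image of $E$, gives arbitrarily small positive fixed
points of $\bar a$. This contradiction shows that $\omega\ne1$ is $C^s$-invisible.
\qed

\end{document}
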